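\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\UU{\mathcal{U}}
\def\HH{\mathcal{H}}
\def\VV{\mathcal{V}}
\def\CC{\mathcal{C}}
\def\NN{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ud}{\,\mathrm{d}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Elliptic Ginibre ensemble with an arbitrary point charge]{The complete phase diagram of the elliptic Ginibre ensemble with an arbitrary point charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the equilibrium measure problem for the elliptic Ginibre potential with a point charge of any positive strength at any point $p\in\C$. Byun and Yoo treated real $p$, and found the droplet and its energy when the droplet is connected. We parametrise each of the three topological phases for all $p$, critical cases included, and we give the droplet and its energy in every phase. In the two-component phase, previously solved only for $p=0$, the boundary is traced by an elliptic function of degree three. We also prove that a growing droplet passes through the two-component phase at most once. As an application, we obtain the leading asymptotics of the exponentially large moments of the characteristic polynomial at every point of the plane.
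\end{abstract}

\maketitle

\section{Introduction and main results}

The eigenvalues of a large non-Hermitian random matrix fill a compact planar set, called the droplet, and the shape of this set governs much of their finer behaviour. Its Euler characteristic, for instance, is predicted to enter the expansion of the free energy \cite{JMP94}. Predictions of this kind are tested on models whose droplet is known exactly, and such models are scarce once the topology is non-trivial.

A basic family is obtained by inserting a macroscopic point charge into a Gaussian ensemble. Balogh, Bertola, Lee and McLaughlin \cite{BBLM15} solved the Ginibre case. For the elliptic Ginibre ensemble, Byun \cite{By24} solved the case of a charge at the origin, and Byun and Yoo \cite{BY25} obtained the phase diagram for a charge on the real axis. They found three phases, and computed the droplet and its energy in the two connected ones. The parameter range of the third phase, where the droplet has two components, is defined in \cite{BY25} as the complement of the other two. The later free energy expansion of Byun, Yang and Yoo \cite{BYY26} is likewise confined to a real charge and a connected droplet. See \cite{BCM26} for the truncated unitary analogue and a recent account of related models.

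In this work we remove both restrictions from the equilibrium problem. The charge may lie anywhere in the plane, and the two-component phase is solved together with the other two. We also determine the order in which the phases occur as the droplet grows.

\medskip

We now describe the model. For a potential $W$, consider the Coulomb gas
\begin{equation}\label{Gibbs}
\frac{1}{Z_N(W)}\prod_{j<l}|z_j-z_l|^2\prod_{j=1}^N e^{-NW(z_j)}\ud A(z_j),\qquad \ud A(z)=\frac{\mathrm d^2z}{\pi}.
\end{equation}
Its empirical measure converges to the equilibrium measure $\mu_W$, the probability measure minimising
\[
I_W(\mu)=\iint\log\frac1{|z-w|}\ud\mu(z)\ud\mu(w)+\int W\ud\mu,
\]
see \cite{ST97,HM13}. The droplet is the support of $\mu_W$. We study
\begin{equation}\label{def Q}
Q(z)=W^{\rm e}(z)-2c\log|z-p|,\qquad W^{\rm e}(z)=\frac{|z|^2-\tau\re z^2}{1-\tau^2}.
\end{equation}
For $W=W^{\rm e}$, \eqref{Gibbs} is the eigenvalue law of the complex elliptic Ginibre matrix. Passing to $Q$ amounts to conditioning a larger such matrix to have an eigenvalue of multiplicity $cN$ at $p$. We assume throughout that
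\[
0<\tau<1,\qquad c>0,\qquad p\in\C.
\]
The case $c=0$ is the elliptic law, and $\tau=0$ reduces to \cite{BBLM15} by a rotation. It is convenient to write
\begin{equation}\label{def tq}
t=1-\tau^2,\qquad q=c(1-\tau^2).
\end{equation}
Then $\ud\mu_Q=t^{-1}\mathbf 1_S\ud A$, and the problem is to find the droplet $S$. It will be described by one of the following three objects.

\smallskip
\noindent\textit{An ellipse and a disc.} Let
\begin{equation}\label{def ED}
E=\Big\{z:\Big(\frac{\re z}{1+\tau}\Big)^2+\Big(\frac{\im z}{1-\tau}\Big)^2\le\frac{t+q}{1-\tau^2}\Big\},\qquad D=\{z:|z-p|^2<q\}.
\end{equation}

\smallskip
\noindent\textit{A rational map.} For $a\in\C$ with $0<|a|<1$, and $k,R>0$, put $\beta=1/\bar a$ and
\begin{equation}\label{f rational}
f(u)=R\Big(u+\frac\tau u-\frac{\kappa}{u-a}-\frac{\kappa/a+\tau\bar\kappa/\bar a}{1-\tau^2}\Big),\qquad \kappa=\frac{k\,a^2}{1-\tau a^2}.
\end{equation}
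The associated equations are
\begin{equation}\label{eqs II}
\begin{gathered}
t=R^2\Big(1-\tau^2+2\tau\re\kappa-\frac{|\kappa|^2}{(1-|a|^2)^2}\Big),\\
q=R^2\Big(k+\frac{|\kappa|^2}{(1-|a|^2)^2}\Big),\qquad p=f(\beta).
\end{gathered}
\end{equation}
Let $k_{\max}=k_{\max}(a)$ be the least $k>0$ for which the curve
\begin{equation}\label{def Lambda}
\Lambda(\xi)=\frac\xi a+\frac a\xi+\frac{\kappa\,\xi}{a(\xi^2-\tau)},\qquad |\xi|=1,
\end{equation}
meets $[-2,2]$. We shall see that for $k\le k_{\max}$ the first bracket in \eqref{eqs II} is positive, so that $(a,k,\tau)$ determines $R$, $c$ and $p$. For $k<k_{\max}$ set
\begin{equation}\label{def H}
H(a,k)=\min_u\Big\{R\re\frac{\bar p\,\kappa\,(1-|u|^2)}{(u-a)(1-a\bar u)}-2(t+q)\log|u|-2q\log\Big|\frac{1-\bar au}{u-a}\Big|\Big\}.
\end{equation}
Here $u$ runs over the solutions of $|u|+|u|^{-1}=\Lambda(u/|u|)$ with $|u|>1$. There are at most three, since $\im\Lambda(\xi)=0$ is a cubic equation in $\xi^2$. We shall prove that $H(a,\cdot)$ has at most one zero in $(0,k_{\max})$. We call this zero $k_{\rm cri}(a)$, and put $k_{\rm cri}=k_{\max}$ if there is none.

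\smallskip
\noindent\textit{An elliptic map.} For $L>0$ let
\begin{gather*}
\vartheta(u)=\sinh u\prod_{j\ge1}\Big(1-\frac{\sinh^2u}{\sinh^2 2jL}\Big),\qquad Z=\frac{\vartheta'}{\vartheta},\qquad \wp=-Z',\\
\Phi(u)=\sum_{j\ge1}\frac{j\sinh 2ju}{\sinh^2 2jL}\qquad(|\re u|<2L).
\end{gather*}
Thus $Z(u)=\lim_{J\to\infty}\sum_{|j|\le J}\coth(u+2jL)$. Up to a real additive constant, $\wp$ is the Weierstrass function with periods $2L$ and $i\pi$. We denote its values at $L$, $L+i\pi/2$, $i\pi/2$ by $e_1>e_2>e_3$.

Take distinct points $\alpha,\beta$ in the strip $0<\im u<\pi/2$, with $\re\alpha=0$ and $0\le\re\beta<2L$. We abbreviate
\[
\wp_\alpha=\wp(\alpha-\bar\alpha),\quad \wp_\beta=\wp(\beta-\bar\beta),\quad \wp_-=\wp(\alpha-\beta),\quad \wp_+=\wp(\alpha-\bar\beta),
\]
and define $\Phi_\alpha,\Phi_\beta,\Phi_\pm$ in the same way. For $A\in\C\setminus\{0\}$, put $B=\tau\bar A$, $C=-A-B$ and
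\begin{equation}\label{f elliptic}
\begin{gathered}
f(u)=AZ(u-\alpha)+BZ(u-\bar\alpha)+CZ(u-\bar\beta)+\frac{\bar b+\tau b}{1-\tau^2},\\
b=\tau CZ(\alpha-\bar\beta)-\bar CZ(\alpha-\beta)-(1-\tau^2)\bar AZ(\alpha-\bar\alpha).
\end{gathered}
\end{equation}
In terms of the real numbers
\begin{equation}\label{def xynu}
x=|A|^2-|B|^2,\qquad y=|C|^2,\qquad \nu=2\im(A\bar B),
\end{equation}
the associated equations are $p=f(\beta)$ and
\begin{align}
2q&=(x+y+i\nu)\wp_-+(y-x-i\nu)\overline{\wp_+}-2y\wp_\beta,\label{III q}\\
2(t+q)&=(x+y+i\nu)\wp_--(y-x+i\nu)\wp_+-2x\wp_\alpha,\label{III t}\\
0&=\im\big[y\Phi_\beta-x\Phi_\alpha+(x+y+i\nu)\Phi_--(y-x+i\nu)\Phi_+\big].\label{III period}
\end{align}

\begin{defn}[Regimes of the parameters]\label{Def regimes}
With $t$ and $q$ as in \eqref{def tq}, we say that $(p,c,\tau)$ lies in
\begin{itemize}
\item Regime I if $D\subset E$, that is, if for every real $\theta$
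\[
\re(pe^{-i\theta})+\sqrt{c(1-\tau^2)}\le\sqrt{(1+c)(1+\tau^2+2\tau\cos2\theta)};
\]
\item Regime II if \eqref{eqs II} holds for some $0<|a|<1$, $0<k\le k_{\rm cri}(a)$ and $R>0$;
\item Regime III if $p=f(\beta)$ and \eqref{III q}--\eqref{III period} hold for some $(L,\alpha,\beta,A)$ with
\begin{equation}\label{def Xi}
\Xi:=\re(\wp_--\wp_+)>0.
\end{equation}
\end{itemize}
\end{defn}

We call a connected compact set simply or doubly connected if its complement has one or two components, respectively.

\begin{thm}[\textbf{Phase diagram}]\label{Thm phases}
Every $(p,c,\tau)\in\C\times(0,\infty)\times(0,1)$ lies in exactly one of the three regimes.
\begin{itemize}
\item[(i)] $S$ is doubly connected precisely in Regime \textup{I}.
\item[(ii)] $S$ is simply connected precisely in Regime \textup{II}.
\item[(iii)] $S$ is disconnected precisely in Regime \textup{III}. It is then the union of two disjoint closed Jordan domains with non-singular analytic boundaries.
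\end{itemize}
\end{thm}

In Regime II we put $\Sigma_+=\{|u|>1\}\cup\{\infty\}$, $f^*(u)=\overline{f(1/\bar u)}$ and
\[
F(u)=c^2\log\big((|u|^2-1)|f'(u)|\big)-2c(1+c)\log|u|.
\]
In Regime III we put $\Sigma_+=\{0<\im u<\pi/2\}/2L\mathbb Z$, $f^*(u)=\overline{f(\bar u)}$ and
\[
F(u)=c^2\log\big|\vartheta(u-\bar u)f'(u)\big|-2c(1+c)\log\Big|\frac{\vartheta(u-\bar\alpha)}{\vartheta(u-\alpha)}\Big|,\qquad R=\Big|\frac{A}{\vartheta(\alpha-\bar\alpha)}\Big|.
\]

\begin{thm}[\textbf{Droplets and electrostatic energies}]\label{Thm droplet}\hfill
\begin{itemize}
\item[(i)] In Regime \textup{I}, $S=E\setminus D$ and
\[
I_Q(\mu_Q)=\frac34+\frac{3c}2+\frac{c^2}2\log\big(c(1-\tau^2)\big)-\frac{(1+c)^2}2\log(1+c)-c\,W^{\rm e}(p).
\]
\item[(ii)] In Regimes \textup{II} and \textup{III}, the function $f$ in \eqref{f rational} and \eqref{f elliptic}, respectively, maps $\Sigma_+$ conformally onto $\hat\C\setminus S$. Moreover,
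\begin{equation}\label{energy}
I_Q(\mu_Q)=\frac34+\frac{3c}2-(1+c)^2\log R+F(\beta)+\re\Big[p\Big(\frac{\partial F(\beta)}{2f'(\beta)}-\frac{c\,\mathsf m}{1-\tau^2}\Big)\Big],
\end{equation}
where $\mathsf m=\lim_{u\to\beta}\big(f^*(u)-\tau f(u)-q/(f(u)-p)\big)$.
\end{itemize}
\end{thm}

\begin{rem}[Comparison with earlier results]
That $S=E\setminus D$ when $D\subset E$ is \cite[Proposition 2.1]{By24}. The list of three possible topologies follows from the connectivity bounds of Lee and Makarov \cite{LM16}, as in \cite{BY25}, although we obtain it by another argument. What is new above is Regime II and the energies for $p\notin\R$, and Regime III for $p\neq0$.

For real $a$, \eqref{f rational} and \eqref{eqs II} reduce to the formulas of \cite[Theorem 1.2]{BY25}. The critical value of $\kappa$ is excluded from Regime II there. It should be included, because the variational inequality need not be strict.
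\end{rem}

\begin{rem}[Regime III as a parametrisation]
Fix $(L,\alpha,\beta)$ with $\Xi>0$. The imaginary part of \eqref{III q} and equation \eqref{III period} are two homogeneous \emph{linear} equations for $(x,y,\nu)$. From a solution with $x,y,t>0$ one reads off
\[
\tau=\Big|\frac{y-x+i\nu}{x+y+i\nu}\Big|,\qquad \tau A^2=\frac{(x+y+i\nu)(y-x+i\nu)}{4y}.
\]
The scale is fixed by $t=1-\tau^2$, and then $c$ and $p$ follow. Neither univalence nor a variational inequality remains to be checked.
\end{rem}

\begin{rem}[A charge on the imaginary axis]\label{Rem imaginary}
Take $\alpha=i\pi/4$, $\beta=d+i\pi/4$ with $0<d\le L$, and $A\in i\R$. Then \eqref{III period} and \eqref{def Xi} hold automatically. With $\rho=\tau(1+2c)$, the other equations become
\[
\frac{\wp_--e_3}{\wp_+-e_3}=\rho,\qquad |A|^2=\frac{1+\tau}{2\tau(\wp_+-e_3)},\qquad p=\frac{2\tau A}{1+\tau}\Big(Z(d)-Z\big(d+\tfrac{i\pi}2\big)\Big).
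\]
We use the classical identities $(\wp_--e_3)(\wp_+-e_3)=(e_1-e_3)(e_2-e_3)$ and $(Z(d)-Z(d+i\pi/2))^2=\wp_-+\wp_+-e_1-e_2$. Put $\mathsf k=((e_2-e_3)/(e_1-e_3))^{1/2}$, which takes every value in $(0,1)$ as $L$ varies. The first equation can be solved for $d$ when $\mathsf k^2\ge1/\rho$, and then $|p|^2=\frac{2\tau}{1+\tau}(\rho+1-\sqrt\rho\,(\mathsf k+1/\mathsf k))$. Hence $S$ has two components whenever
\[
p\in i\R,\qquad |p|<\sqrt{\frac{2\tau}{1+\tau}}\Big(\sqrt{\tau(1+2c)}-1\Big).
\]
For $p=0$ this is the threshold $\tau>1/(1+2c)$ of \cite{By24}.
\end{rem}

Next we let the droplet grow. Keep $Q$ fixed, let $t>0$ be free, and let $S_t$ be the droplet of $(1-\tau^2)Q/t$. It has area $\pi t$, and it is a dilate of the droplet with parameters $(\lambda p,\lambda^2c,\tau)$, where $\lambda=((1-\tau^2)/t)^{1/2}$. For the corresponding dynamics on the real line, see \cite{MOR15}.

\begin{thm}[\textbf{Order of the phases}]\label{Thm order}
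There are $0\le t_1\le t_2\le t_3<\infty$ such that $S_t$ has two components for $t_1<t<t_2$, is doubly connected for $t\ge t_3$, and is simply connected for all other $t>0$. Suppose that $t_1<t_2$. Then $t_1>0$ if $\re p\ne0$, and $t_2<t_3$ if $\im p\neq0$.
\end{thm}

Off the axes, the sequence of regimes is therefore either II, I or II, III, II, I. The second sequence does occur, see Remark~\ref{Rem open}.

\begin{cor}[\textbf{Moments of the characteristic polynomial}]\label{Cor moments}
Let $\mathbf X$ be the $N\times N$ complex elliptic Ginibre matrix. For every $p\in\C$ and $c>0$,
\[
\log\mathbb E\big[|\det(\mathbf X-p)|^{2cN}\big]=\Big(\frac34-I_Q(\mu_Q)\Big)N^2+o(N^2),\qquad N\to\infty,
\]
with $I_Q(\mu_Q)$ given by Theorem~\ref{Thm droplet}.
\end{cor}

For real $p$ in Regimes I and II, finer expansions are given in \cite{BY25,BYY26}. For real $p$, our droplets are also those of the symplectic ensemble in \cite{BY25}. For non-real $p$ that ensemble involves a conjugate pair of charges, which we do not treat.

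\subsection*{Organisation of the paper}
Section~\ref{Sec topology} reformulates the problem on the Schottky double and limits the topology by counting the singular points of a quartic. Sections~\ref{Sec simply} and~\ref{Sec two} treat the simply connected and the two-component droplets. The energies are computed in Section~\ref{Sec energy}, and the proofs are completed in Section~\ref{Sec proofs}.

\section{Quadrature domains and topology of the droplet}\label{Sec topology}

In this section $q,t>0$ are arbitrary. Put
\[
V_0(z)=|z|^2-\tau\re z^2,\qquad V(z)=V_0(z)-2q\log|z-p|,
\]
and let $S$ be the droplet of $V/t$. Under \eqref{def tq} we have $V/t=Q$. For a compact set $K$ and a constant $\ell$, define
\begin{gather*}
U_K(z)=V(z)-2\int_K\log|z-w|\ud A(w)-\ell,\\
\CC_K(z)=\int_K\frac{\mathrm dA(w)}{z-w},\qquad \mathsf S_K(z)=\tau z+\frac q{z-p}+\CC_K(z).
\end{gather*}
Then $U_K$ is $C^1$ away from $p$, and $\partial U_K=\bar z-\mathsf S_K$. By the variational conditions \cite{ST97,HM13}, $t^{-1}\mathbf 1_K\ud A$ is the equilibrium measure if and only if $\int_K\mathrm dA=t$ and, for some $\ell$,
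\begin{equation}\label{variational}
U_K=0\ \text{ on }K,\qquad U_K\ge0\ \text{ on }\C.
\end{equation}
In particular $p\notin S$, and $\mathsf S_S(z)=\bar z$ on $S$.

We use one result from the theory of quadrature domains. The set $\hat\C\setminus S$ is a finite union of disjoint quadrature domains \cite[Theorem 3.3]{LM16}, and each of them is bounded by finitely many algebraic arcs \cite{AS76,Gu83}.

\subsection{Admissible maps}
Following Gustafsson \cite{Gu83}, we work on the Schottky double. Let $\Sigma_+$ be a planar domain bounded by $g+1$ disjoint analytic Jordan curves. Its double $\Sigma$ has genus $g$ and an anticonformal involution $u\mapsto u^*$ fixing $\partial\Sigma_+$. Write $f^*(u)=\overline{f(u^*)}$, so that $f^*=\bar f$ on $\partial\Sigma_+$. Fix distinct $\alpha,\beta\in\Sigma_+$.

\begin{defn}
A meromorphic function $f$ on $\Sigma$ is \emph{admissible} if the following hold.
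\begin{itemize}
\item[(A1)] It has simple poles at $\alpha$ and $\beta^*$, at most a simple pole at $\alpha^*$, and no other poles. Moreover $|f^*/f|<1$ at $\alpha$.
\item[(A2)] The map $(f,f^*)$ is injective outside a finite set.
\item[(A3)] There is a real function $\UU$ on $\overline{\Sigma_+}\setminus\{\alpha,\beta\}$ with $\mathrm d\UU=2\re[(\bar f-f^*)\ud f]$ and $\UU=0$ on $\partial\Sigma_+$.
\end{itemize}
We put $q(f)=\Res_\beta f^*\mathrm df$ and $t(f)=-\Res_\alpha f^*\mathrm df-q(f)$. An admissible $f$ is \emph{adapted} to $(p,q,t,\tau)$ if $f(\beta)=p$, $q(f)=q$, $t(f)=t$ and $f^*-\tau f$ vanishes at $\alpha$.
\end{defn}

The number $t(f)=-\frac1{2\pi i}\int_{\partial\Sigma_+}\bar f\ud f$ is always real. The closed form in (A3) vanishes along $\partial\Sigma_+$. Hence it has a single-valued primitive exactly when $q(f)$ is real, and this primitive is constant on each boundary curve. Condition (A3) asks in addition that these constants agree.

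Under (A1), a generic linear combination of $f$ and $f^*$ has degree four. So (A2) says that $(f,f^*)$ is the normalisation of an irreducible plane quartic $\Gamma$. If $f$ has a pole at $\alpha^*$, then $\alpha,\alpha^*,\beta,\beta^*$ go to four distinct points at infinity. The image then has degree at least four, and (A2) is automatic.

\begin{lem}\label{Lem verification}
Let $f$ be admissible and univalent on $\Sigma_+$, and let $K=\hat\C\setminus f(\Sigma_+)$. Then $K$ is the closure of its interior and $t(f)=\int_K\mathrm dA>0$. If $f$ is adapted, then for a suitable $\ell$ we have $U_K=0$ and $\mathsf S_K=\bar z$ on $K$, and $U_K\circ f=\UU$. In that case $K=S$ if and only if $\UU\ge0$.
\end{lem}

\begin{proof}
By (A2), all but finitely many points of $\partial K=f(\partial\Sigma_+)$ have a single preimage on $\partial\Sigma_+$, at which $\mathrm df\ne0$. Such points are limits of interior points of $K$. Green's formula gives the area.

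Let $f$ be adapted. Consider the function equal to $\bar z$ on $K$ and to $f^*\circ f^{-1}$ elsewhere. Its difference with $\mathsf S_K$ is continuous on $\C$, is holomorphic off $\partial K$, and tends to $0$ at infinity. It vanishes by the theorems of Morera and Liouville. Hence $\partial U_K=0$ on $K$, and $U_K\circ f-\UU$ is constant. Choose $\ell$ so that this constant is zero. Then $U_K$ vanishes on $\partial K$, and so on $K$. The last claim follows from \eqref{variational}.
\end{proof}

\begin{prop}\label{Prop dichotomy}
If $D\subset E$, then $S=E\setminus D$. Otherwise $\hat\C\setminus S=f(\Sigma_+)$ for an adapted map $f$ that is univalent on $\Sigma_+$ and has $\UU\ge0$.
\end{prop}

\begin{proof}
By the elliptic law, $E$ is the droplet of $V_0/(t+q)$. Outside $D$, the measures $q\delta_p$ and $\mathbf 1_D\ud A$ have the same potential. So if $D\subset E$, then $K=E\setminus D$ satisfies \eqref{variational} outside $D$. In $D$ we have $U_K=|z-p|^2-q-q\log(|z-p|^2/q)>0$. Thus $K=S$.

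In general, let $\Omega$ be a component of $\hat\C\setminus S$, and take a conformal map $f:\Sigma_+\to\Omega$. It is continuous up to the boundary, and $f(u^*)=\overline{\mathsf S_S(f(u))}$ extends it meromorphically to $\Sigma$.

Suppose that $\Omega$ is bounded. Since $f$ must have a pole, $p\in\Omega$ and $f$ has degree one. So $\Omega$ is a disc. Its Schwarz function $\mathsf S_S$ has residue $q$ at $p$, whence $\Omega=D$. The function $V_0-2\int_{S\cup D}\log|\cdot-w|\ud A(w)-\ell$ equals $U_S$ outside $D$. In $D$ it is harmonic with zero boundary values, so it vanishes there. Therefore $S\cup D=E$.

Consequently, if $D\not\subset E$, there is only one component $\Omega$, and it contains $\infty$ and $p$. Then $f$ is adapted, with $\alpha=f^{-1}(\infty)$, $\beta=f^{-1}(p)$ and $\UU=U_S\circ f$.
\end{proof}

For $K=S$, or for $K$ coming from an adapted map as in Lemma~\ref{Lem verification}, we shall use
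\begin{equation}\label{def HH}
\begin{split}
\HH(z)&:=|z|^2-\re\big(z\mathsf S_K(z)\big)-U_K(z)\\
&=2\int_K\log|z-w|\ud A(w)+2q\log|z-p|-\re\Big(\frac{qp}{z-p}+z\,\CC_K(z)\Big)+\ell-q.
\end{split}
\end{equation}
This function vanishes on $\partial K$ and is harmonic off $K\cup\{p\}$. It is therefore determined by the singular terms in
\begin{equation}\label{HH expansions}
\begin{aligned}
\HH(z)&=2(t+q)\log|z|+\HH_\infty+o(1),&&z\to\infty,\\
\HH(z)&=2q\log|z-p|-\re\frac{qp}{z-p}+\HH_p+o(1),&&z\to p.
\end{aligned}
\end{equation}

\subsection{Counting critical points}
The genus formula for $\Gamma$ reads
\begin{equation}\label{genus}
\sum_{P\in\Gamma}\delta_P=3-g.
\end{equation}
The invariant $\delta_P$ is at least the multiplicity of $P$ minus one, and at least the intersection number of any two branches through $P$, see \cite{BK86}. We compare \eqref{genus} with an index count. For bounded quadrature domains, these two ways of counting go back to Gustafsson \cite{Gu88} and Sakai \cite{Sa88}. It matters later that we do not assume $f$ to be univalent.

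\begin{lem}\label{Lem count}
Let $f$ be admissible, with no critical point in $\Sigma_+$. Assume that $\UU\ge0$, or that $f$ has no critical point on $\partial\Sigma_+$. Then $g\le1$, and $\UU$ has finitely many critical points in $\Sigma_+$, at least $g+1$ of which are not local minima.

If $g=1$, then $f$ is injective and has no critical point on $\overline{\Sigma_+}$. If moreover $q(f)>0$, then $\UU>0$ in $\Sigma_+$.
\end{lem}

\begin{proof}
A point $u\in\Sigma_+\setminus\{\alpha,\beta\}$ is critical for $\UU$ exactly when $f(u)=f(u^*)$. Then $u$ and $u^*$ lie over the same point of $\Gamma$. A critical point or a double point of $f|_{\partial\Sigma_+}$ also gives a multiple point of $\Gamma$. Let $n_{\rm cr}$ be the number of critical points of $\UU$. Put $\varepsilon=0$ if $f|_{\partial\Sigma_+}$ is an injective immersion, and $\varepsilon=1$ otherwise. Then \eqref{genus} gives
\begin{equation}\label{upper count}
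n_{\rm cr}+\varepsilon\le3-g.
\end{equation}

Next, $\UU>0$ at interior points close to $\partial\Sigma_+$. If $\UU\ge0$, this holds because interior zeros are critical points. In the other case it holds because $\UU$ and $\nabla\UU$ vanish on $\partial\Sigma_+$, while $\partial\bar\partial\UU=|f'|^2>0$ there. So each boundary curve has a collar, free of critical points, that is bounded by a closed level curve of $\UU$.

The gradient of $\UU$ is transversal to these level curves. It is also transversal to large circles $|f|=\text{const}$, by (A1). Finally it is transversal to small circles $|f-f(\beta)|=\text{const}$, because $f'(\beta)\ne0$ implies $q(f)\ne0$. These $g+3$ curves bound a planar surface, so by the Poincar\'e--Hopf theorem the indices of the critical points add up to $-(g+1)$.

The Hessian of $\UU$ has positive trace. Near a critical point we may therefore write $\UU=\xi_1^2+h(\xi_2)$ in suitable real coordinates. The index is thus $1$ at a local minimum, and $0$ or $-1$ otherwise. If there are $n_{\min}$ local minima, we obtain
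\[
n_{\rm cr}\ge g+1+2n_{\min}.
\]
With \eqref{upper count}, this proves the first assertion. For $g=1$ it also gives $\varepsilon=n_{\min}=0$.

Let $g=1$. Each boundary curve is mapped onto a Jordan curve. Glue to it the Jordan domain on the side opposite to the image of its collar. Then $f$ extends to a local homeomorphism from a closed connected surface to the sphere, which must be a homeomorphism. Finally, if $q(f)>0$, then $\UU\to+\infty$ at $\alpha$ and $\beta$. As $\UU$ has no interior local minimum, $\UU>0$.
\end{proof}

\section{Simply connected droplet}\label{Sec simply}

\subsection{Conformal map and univalence}
Let $g=0$. We take $\Sigma_+=\{|u|>1\}\cup\{\infty\}$, $u^*=1/\bar u$, $\alpha=\infty$ and $\beta=1/\bar a$. After a rotation of $u$, a function with the poles in (A1) has the form
\[
f(u)=R\Big(u+\frac{\tau'}u-\frac\kappa{u-a}\Big)+f_0,\qquad R>0,\quad \kappa\in\C\setminus\{0\}.
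\]
The function $f^*-\tau f$ vanishes at $\infty$ if and only if $\tau'=\tau$ and $f_0-\tau\bar f_0=-R\kappa/a$. This gives \eqref{f rational}, for now with $k\in\C\setminus\{0\}$. Furthermore,
\begin{equation}\label{q genus 0}
q(f)=\frac{R\bar\kappa}{\bar a^2}f'(\beta)=R^2\Big(\bar k+\frac{|\kappa|^2}{(1-|a|^2)^2}\Big).
\end{equation}
So (A3) holds if and only if $k$ is real. The coefficients of $u^{-j}$ in $f/R$ are $b_1=\tau-\kappa$ and $b_j=-\kappa a^{j-1}$ for $j\ge2$. Since $t(f)=R^2(1-\sum j|b_j|^2)$, the adapted maps of genus zero are exactly the maps \eqref{f rational} with $k\in\R\setminus\{0\}$ that satisfy \eqref{eqs II}.

\begin{prop}\label{Prop univalence}
Let $k$ be real and $q(f)>0$. Then $f$ is univalent on $\Sigma_+$ if and only if $0<k\le k_{\max}$. For $0<k<k_{\max}$, it is injective and has no critical point on $|u|\ge1$.
\end{prop}

\begin{proof}
We have
\[
\frac{f(u)-f(v)}{u-v}=R\,\frac{\kappa-\Psi(u,v)}{(u-a)(v-a)},\qquad \Psi(u,v)=-\Big(1-\frac\tau{uv}\Big)(u-a)(v-a).
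\]
Let $\mathcal R$ and $\mathcal R'$ be the images under $\Psi$ of $\{|u|,|v|\ge1\}$ and $\{|u|,|v|>1\}$. Then $f$ is univalent on $\Sigma_+$ if and only if $\kappa\notin\mathcal R'$. The set $\mathcal R'$ is open. The set $\mathcal R$ is closed, omits $0$, and contains all numbers of large modulus.

We claim that $r\mathcal R\subset\mathcal R'$ for every $r>1$. Fix $|u|,|v|\ge1$ and let $\psi(w)=\Psi(wu,wv)$. Then
\[
\frac{w\psi'(w)}{\psi(w)}=\frac{w^2uv+\tau}{w^2uv-\tau}+\frac12\,\frac{wu+a}{wu-a}+\frac12\,\frac{wv+a}{wv-a}.
\]
On $|w|\ge1$, the real part of this expression is bounded below by a positive constant. So the solution of $\dot w=\psi(w)/\psi'(w)$, $w(0)=1$, exists for all positive times, and $|w|$ strictly increases. At time $\log r$ we have $\psi(w)=r\psi(1)$. This proves the claim.

By \eqref{q genus 0}, $q(f)=R^2k(1+k/k_0)$ for some $k_0>0$, and $f'(\beta)=0$ when $k=-k_0$. If $k<0$ and $q(f)>0$, then $k<-k_0$, and the claim shows that $f$ is not univalent.

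Now let $k_*$ be the least $k>0$ with $\kappa\in\mathcal R$. As $\Psi$ is an open map in each variable, at $k=k_*$ every solution of $\Psi(u,v)=\kappa$ with $|u|,|v|\ge1$ has $|u|=|v|=1$. Together with the claim, this shows that for $k>0$ the map $f$ is univalent exactly when $k\le k_*$. Finally,
\begin{equation}\label{Psi Lambda}
\Psi(\xi w,\xi/w)=\kappa\quad\Longleftrightarrow\quad w+1/w=\Lambda(\xi).
\end{equation}
Taking $|\xi|=|w|=1$, we see that $k_*=k_{\max}$.
\end{proof}

By Lemma~\ref{Lem verification}, $t(f)>0$ for $0<k\le k_{\max}$, as stated after \eqref{def Lambda}.

\subsection{Variational inequality}
As in \cite{BBLM15,BY25}, the inequality is tested at critical points. Let $0<k<k_{\max}$. The critical points of $\UU$ solve $\Psi(u,1/\bar u)=\kappa$. By \eqref{Psi Lambda} with $w=|u|$, they are the points in \eqref{def H}.

The first term in the braces of \eqref{def H} equals
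\[
R\re\Big[\bar p\,\kappa\Big(\frac1{u-a}-\frac1{1/\bar u-a}\Big)\Big].
\]
So the function in braces is harmonic, vanishes on $|u|=1$, and has the singularities of $-\HH\circ f$ given by \eqref{HH expansions}. It therefore equals $-\HH\circ f$. By \eqref{def HH}, $-\HH\circ f=\UU$ at critical points. Thus $H(a,k)$ is the least critical value of $\UU$.

\begin{prop}\label{Prop II}
The function $H(a,\cdot)$ has at most one zero in $(0,k_{\max})$. For $0<k\le k_{\max}$, we have $\UU\ge0$ if and only if $k\le k_{\rm cri}$.
\end{prop}

\begin{proof}
Changing $R$ multiplies $\UU$ by a positive number, so we take $R=1$. Then
\[
f=f_1+kf_2+\text{const},\qquad f_1=u+\frac\tau u,\qquad f_2=\gamma\,\mathsf b(u),\qquad \mathsf b(u)=\frac{1-\bar au}{u-a},
\]
where $\gamma\neq0$ does not depend on $k$. For fixed $u$, the value $\UU_k(u)=2\re\int_1^u(\bar f-f^*)\ud f$ is a quadratic polynomial in $k$. Its constant and leading coefficients are the same integral for $f_1$ and $f_2$, namely
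\[
\tfrac12|\bar f_1-f_1^*|^2+(1-\tau^2)\phi(|u|)\qquad\text{and}\qquad \tfrac12|\bar f_2-f_2^*|^2+|\gamma|^2\phi(|\mathsf b(u)|).
\]
Here $\phi(r)=\frac12(r^2-r^{-2})-2\log r$ has the sign of $r-1$. At a critical point, $\bar f_1-f_1^*=-k(\bar f_2-f_2^*)$. Since $|\mathsf b(u)|<1<|u|$, at such a point
\begin{equation}\label{monotone}
\frac{\partial}{\partial k}\frac{\UU_k(u)}k=|\gamma|^2\phi(|\mathsf b(u)|)-\frac{1-\tau^2}{k^2}\phi(|u|)<0.
\end{equation}

Let $M(k)=\min_{|u|\ge1}\UU_k(u)/k\le0$. This function is continuous, because $\UU_k\to+\infty$ at $\infty$ and $\beta$, locally uniformly in $k>0$. For $k<k_{\max}$, we have $M(k)<0$ if and only if $H(a,k)<0$. If $H(a,k)\le0$, the minimum is attained at a critical point. Then \eqref{monotone} gives $M(k')<M(k)$ for all $k'>k$ close to $k$.

Suppose that $H(a,k')\le0$ and $k'<k''\le k_{\max}$. By the last observation, the minimum of $M$ over $[k',k'']$ is negative, and it can be attained only at $k''$. Hence $M<0$ on $(k',k_{\max}]$. In particular $H(a,\cdot)$ has at most one zero.

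For small $k$, the curve \eqref{def Lambda} is $C^1$-close to an ellipse centred at $0$, so there is just one critical point. By Lemma~\ref{Lem count} it is not a local minimum, and so $H>0$. Let $k_1>0$ be the infimum of those $k$ with $H(a,k)\le0$, or $k_1=k_{\max}$ if there are none. We have shown that $M=0$ on $(0,k_1]$ and $M<0$ on $(k_1,k_{\max}]$.

It remains to identify $k_1$ when $k_1<k_{\max}$. As $k\downarrow k_1$, the minimisers of $\UU_k$ accumulate at a point $u$ with $\UU_{k_1}(u)=0$ and $\Psi(u,1/\bar u)=\kappa$. Since $k_1<k_{\max}$, we have $|u|>1$. Thus $H(a,k_1)=0$ and $k_1=k_{\rm cri}$.
\end{proof}

\section{Two-component droplet}\label{Sec two}

It is classical that doubly connected quadrature domains are parametrised by elliptic functions, see \cite{Gu83,CM04}. The difficulty is to decide which solutions of the resulting equations are droplets. By Lemma~\ref{Lem count}, it is enough to exclude critical points of $f$. We do this by deforming a given solution to a degenerate one, which is essentially a two-cut problem on the real line.

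\subsection{Conformal map}
Let $g=1$. We take $\Sigma=\C/(2L\mathbb Z+i\pi\mathbb Z)$, $u^*=\bar u$ and $\Sigma_+=\{0<\im u<\pi/2\}/2L\mathbb Z$. After a translation, $\re\alpha=0$ and $0\le\re\beta<2L$. Write $Z_v=Z(\cdot-v)$. The functions satisfying (A1) are
\begin{equation}\label{f ABC}
f=AZ_\alpha+BZ_{\bar\alpha}+CZ_{\bar\beta}+\text{const},\qquad A+B+C=0,\quad |B|<|A|.
\end{equation}
The function $f^*-\tau f$ vanishes at $\alpha$ exactly when $f$ is given by \eqref{f elliptic}. For the deformation we need all the functions \eqref{f ABC}. With the notation \eqref{def xynu},
\begin{equation}\label{ABC xy}
-2A\bar C=x+y+i\nu,\qquad -2\bar BC=y-x+i\nu.
\end{equation}
Every triple with $x,y>0$ occurs, for instance with $C=-\sqrt y$. It determines $f$ up to a unimodular factor and an additive constant.

\begin{lem}\label{Lem periods}
Let $f$ be as in \eqref{f ABC}. Then $q(f)$ and $t(f)$ are given by \eqref{III q} and \eqref{III t}. Condition \textup{(A3)} holds if and only if $q(f)$ is real and \eqref{III period} holds. Condition \textup{(A2)} holds if $B\ne0$ or $\im\alpha\ne\im\beta$.
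\end{lem}

\begin{proof}
We have $f^*=\bar AZ_{\bar\alpha}+\bar BZ_\alpha+\bar CZ_\beta+\text{const}$. Hence
\[
\Res_\beta f^*\mathrm df=-\bar C(A\wp_-+B\overline{\wp_+}+C\wp_\beta),\qquad \Res_\alpha f^*\mathrm df=x\wp_\alpha+A\bar C\wp_--\bar BC\wp_+ .
\]
The first claim follows from \eqref{ABC xy}.

Choose a real $u_0$ with $u_0<0\le\re\beta<u_0+2L$. If $q(f)$ is real, the values of the primitive in (A3) on the two boundary circles differ by
\[
-\re\int_{u_0}^{u_0+i\pi/2}(f^*\mathrm df-f\ud f^*)=-\re\int_{u_0-i\pi/2}^{u_0+i\pi/2}f^*\mathrm df .
\]
Expanding each $\coth$ in a geometric series gives
\[
Z(u)=-1-2\sum_{j\ge1}\frac{\sinh2j(u+L)}{\sinh2jL},\qquad -2L<\re u<0.
\]
For $v,w\in\{\alpha,\bar\alpha,\beta,\bar\beta\}$, termwise integration yields
\[
\int_{u_0-i\pi/2}^{u_0+i\pi/2}Z_v\ud Z_w=-4\pi i\,\Phi(v-w).
\]
The function $\Phi$ is odd and real on $\R$. Summing the nine terms and using \eqref{ABC xy}, we find that the integral of $f^*\mathrm df$ is $4\pi$ times the right-hand side of \eqref{III period}.

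If $B\neq0$, then (A2) is automatic. If $B=0$, then $f$ has degree two. For $u\ne v$, the equality $f(u)=f(v)$ then forces $u+v\equiv\alpha+\bar\beta$, while $f^*(u)=f^*(v)$ forces $u+v\equiv\bar\alpha+\beta$. These are incompatible if $\im\alpha\ne\im\beta$.
\end{proof}

\subsection{Balanced planes}
Let $\mathcal L$ be the real span of the elliptic functions
\[
m=Z_\alpha+Z_{\bar\alpha}-Z_\beta-Z_{\bar\beta},\qquad s=i(Z_\alpha-Z_{\bar\alpha}),\qquad n=i(Z_\beta-Z_{\bar\beta}),
\]
which are real on $\partial\Sigma_+$. We identify a two-dimensional subspace $\Pi\subset\mathcal L$, with basis $X,Y$, with the point $[x:y:\nu]$ of the real projective plane given by
\[
4\,Y\wedge X=x\;m\wedge s+y\;m\wedge n+\nu\;s\wedge n .
\]
Up to a constant, \eqref{f ABC} equals $\frac{A+B}2m+\frac{A-B}{2i}s+\frac{A+B}{2i}n$. Writing this as $X+iY$ with $X,Y\in\mathcal L$, we recover exactly the numbers \eqref{def xynu}. So the maps \eqref{f ABC} correspond to the planes with $xy>0$.

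We call $\Pi$ \emph{balanced} if $\im\int Y\ud X$ is single-valued on $\overline{\Sigma_+}\setminus\{\alpha,\beta\}$ and constant on $\partial\Sigma_+$. This amounts to two conditions that are linear in $Y\wedge X$: a residue condition at $\beta$ and a period condition. For $f=X+iY$, the form $f^*\mathrm df+2iY\ud X$ is the differential of an elliptic function. So the computations in Lemma~\ref{Lem periods} evaluate these two linear forms when $x,y>0$, and hence for all $(x,y,\nu)$. Thus $\Pi$ is balanced if and only if \eqref{III period} holds and the right-hand side of \eqref{III q} is real. For any such triple we define the real numbers $q,t$ by \eqref{III q} and \eqref{III t}.

Interchanging $\alpha$ and $\beta$ preserves $\mathcal L$ and the balanced planes, and it interchanges $x$ and $y$. For $xy>0$, the map attached to the same plane after this interchange is
\[
\tilde f=f^*-(\bar B/A)f .
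\]
It is admissible for $(\beta,\alpha)$ whenever $f$ is admissible for $(\alpha,\beta)$. Since $\tilde f^*\mathrm d\tilde f+(1-|B/A|^2)f^*\mathrm df$ is exact,
\begin{equation}\label{dual}
q(\tilde f)=(1-|B/A|^2)\big(t(f)+q(f)\big),\qquad t(\tilde f)=-(1-|B/A|^2)\,t(f).
\end{equation}

We call $\Pi$ \emph{regular} if $(X,Y):\partial\Sigma_+\to\R^2$ is an immersion whose two turning numbers add up to $\pm2$, for the boundary orientation. This is an open condition.

Suppose that $xy>0$ and $f'\neq0$ on $\partial\Sigma_+$. By the argument principle, the total turning number of $f|_{\partial\Sigma_+}$ is the number of zeros of $f'$ in $\Sigma_+$ minus two. On $\partial\Sigma_+$, the map $\tilde f$ is an orientation-reversing linear image of $f$. Hence
\begin{equation}\label{regular}
\Pi\text{ is regular}\quad\Longleftrightarrow\quad f\text{ or }\tilde f\text{ has no critical point on }\overline{\Sigma_+}.
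\end{equation}

\begin{lem}\label{Lem boundary}
A balanced plane with $xy=0$ is regular, and it has $(x,y)\ne(0,0)$.
\end{lem}

\begin{proof}
By symmetry we may assume $y=0$. Then $\Pi$ has the basis $X=s$, $Y=xm-\nu n$. Since $\bar\alpha=-\alpha$, the function $s$ is even of degree two. Its critical points are the four half-periods. It is real and injective on the boundary of the rectangle with vertices $0$, $L$, $L+i\pi/2$, $i\pi/2$, and has its pole on the left side. So it maps the bottom, right and top sides onto three consecutive bounded intervals $I_0$, $J$, $I_1$.

Consider the even elliptic function
\[
\varrho(u)=\frac{Y(u)-Y(-u)}{s'(u)} .
\]
It is real on $\R$, finite at the half-periods, and zero at $\pm\alpha$. Its poles are simple and lie among $\pm\beta,\pm\bar\beta$. With $s_\beta=s(\beta)\notin I_0\cup I_1$, it follows that
\[
\varrho=\frac{P(s)}{(s-s_\beta)(s-\overline{s_\beta})},
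\]
where $P$ is a real polynomial of degree at most one, and $P(s_\beta)=0$ if $s_\beta$ is real.

First, $P\not\equiv0$. Otherwise $Y$ would be a real rational function of $s$. Its pole at $\beta$ would give a pole at $-\beta$, so that $-\beta\equiv\bar\beta$ and $s_\beta\in\R$. Then $\Res_\beta Y\ud s$ would be real and non-zero. For a balanced plane, however, this residue is imaginary.

Second, $P$ vanishes in the interior of $J$. This is clear if $s_\beta\in J$. Otherwise the right side of the rectangle contains no pole, and along it $\int\im Y\ud s=0$ because $\Pi$ is balanced. On this side $\bar u\equiv-u$, so $2i\im Y=\varrho s'$. Hence $\varrho$ has a zero in the interior of this side.

Thus $P$ has degree one. The zero of $\varrho$ at $\alpha$ is then simple, so $Y$ has a pole at $\alpha$ and $x\ne0$. Moreover, $\varrho$ has no zero on $\partial\Sigma_+$, and it has opposite signs on the two boundary circles.

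On each circle, $(s,Y)$ is injective, since $s(u)=s(v)$ forces $v\equiv\pm u$, and $Y(u)-Y(-u)=\varrho s'$. It is an immersion, since $2Y'=\varrho s''\ne0$ at the half-periods. In the direction of increasing $\re u$,
\[
\oint Y\ud s=\frac12\oint\varrho\,(s')^2\ud u
\]
has the sign of $\varrho$. The boundary orientation reverses this direction on exactly one circle. So the two image curves are Jordan curves with the same orientation, and $\Pi$ is regular.
\end{proof}

The next lemma explains the role of \eqref{def Xi}.

\begin{lem}\label{Lem sign}
Every balanced triple satisfies
\begin{equation}\label{sign identities}
\begin{split}
2q\,\Xi&=x|\wp_--\overline{\wp_+}|^2+y\big(|\wp_--\wp_\beta|^2-|\wp_+-\wp_\beta|^2\big),\\
2(t+q)\,\Xi&=y|\wp_--\wp_+|^2+x\big(|\wp_--\wp_\alpha|^2-|\wp_+-\wp_\alpha|^2\big),
\end{split}
\end{equation}
and $\wp_-\notin\{\wp_+,\overline{\wp_+}\}$. If a balanced plane has $x,y\ge0$, then $\Xi\ne0$. If moreover $\Xi>0$, then $q>0$ and $t+q>0$.
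\end{lem}

\begin{proof}
Write \eqref{III q} and \eqref{III t} as
\begin{align*}
2q&=(x+i\nu)(\wp_--\overline{\wp_+})+y(\wp_-+\overline{\wp_+}-2\wp_\beta),\\
2(t+q)&=(y+i\nu)(\wp_--\wp_+)+x(\wp_-+\wp_+-2\wp_\alpha).
\end{align*}
Multiply them by the conjugates of $\wp_--\overline{\wp_+}$ and $\wp_--\wp_+$, respectively, and take real parts. This gives \eqref{sign identities}.

We claim that for real $d$, the function $\eta\mapsto|\wp(d+i\eta)-e_3|$ strictly decreases on $[0,\pi/2]$. We may assume $0\le d\le L$. Recall that $\wp$ decreases from $+\infty$ to $-\infty$ along the boundary of the rectangle $0$, $L$, $L+i\pi/2$, $i\pi/2$, and is non-real inside. This settles $d=0$ and $d=L$.

Let $0<d<L$. At an interior stationary point, $\wp'/(\wp-e_3)$ would be real. Then $4(\wp-e_1)(\wp-e_2)=r(\wp-e_3)$ with $r\ge0$. This quadratic equation for $\wp$ has only real roots, a contradiction. The values at $\eta=0$ and $\eta=\pi/2$ are larger than $e_1-e_3$ and smaller than $e_2-e_3$, respectively. The claim follows.

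Since $|\im(\alpha-\beta)|<\min\{\im(\alpha+\beta),\,\pi-\im(\alpha+\beta)\}$, the claim gives $|\wp_--e_3|>|\wp_+-e_3|$. In particular $\wp_-\notin\{\wp_+,\overline{\wp_+}\}$. If $\Xi\ge0$ and $e\le e_3$, then
\[
|\wp_--e|^2-|\wp_+-e|^2=|\wp_--e_3|^2-|\wp_+-e_3|^2+2(e_3-e)\Xi>0 .
\]
This applies to $e=\wp_\alpha$ and $e=\wp_\beta$. By Lemma~\ref{Lem boundary}, $(x,y)\neq(0,0)$. So if $x,y,\Xi\ge0$, both right-hand sides in \eqref{sign identities} are positive. The remaining assertions follow.
\end{proof}

\begin{lem}\label{Lem path}
Let $\Pi_0$ be balanced, with $xy>0$ and $B\ne0$. Keeping $L$ and $\alpha$ fixed, there is a continuous path $(\beta_r,\Pi_r)$, $0\le r\le1$, of balanced planes starting at $(\beta,\Pi_0)$, with the following properties. For $r<1$, we have $xy>0$ and the corresponding map $f_r$ is admissible. For $r=1$, we have $xy=0$.
\end{lem}

\begin{proof}
Note that $B=0$ means $[x:y:\nu]=[1:1:0]$. If $\im\alpha=\im\beta$, then $\wp_-$ and $\Phi_-$ are real and $\Phi_\alpha=\Phi_\beta$, so $[1:1:0]$ is balanced. In this case keep $\beta$ fixed, take $x,y>0$, and use the path $(x,y,\nu)-r\min\{x,y\}(1,1,0)$. It avoids the multiples of $(1,1,0)$, so Lemma~\ref{Lem periods} gives admissibility.

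Now let $\im\alpha\ne\im\beta$. We move $\beta$ horizontally, so (A2) holds throughout. By the monotonicity of $\wp$ along the rectangle, $\Xi<0$ when $\re\beta=0$, and $\Xi>0$ when $\re\beta=L$. We can therefore move $\beta$ towards a position with $\Xi=0$. By Lemma~\ref{Lem sign}, no balanced plane at that position has $xy\ge0$.

Call a position good if the two linear equations for balanced planes are independent and their solution has $xy>0$. Good positions form an open set, so we reach a first position $\beta'$ that is not good. Before $\beta'$, the solution is the cross product of two vectors that are real-analytic in $\re\beta$. It therefore has a projective limit $\Pi'$ at $\beta'$, which is balanced and has $xy\ge0$. If $\beta'$ is the starting position, we take $\Pi'=\Pi_0$.

If $\Pi'$ has $xy=0$, we stop. Otherwise the equations are dependent at $\beta'$, so a projective line of balanced planes passes through $\Pi'$. We follow this line until it first meets $xy=0$.
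\end{proof}

\subsection{Variational conditions}

\begin{prop}\label{Prop III}
Let $f$ be an admissible map \eqref{f ABC} with $B\ne0$ and $t(f)>0$. Then $\Xi>0$ if and only if $f$ is univalent on $\Sigma_+$, $q(f)>0$ and $\UU\ge0$.
\end{prop}

\begin{proof}
Take the path of Lemma~\ref{Lem path}, represented by continuous non-zero triples with $x,y\ge0$. By Lemma~\ref{Lem sign}, $\Xi$ has constant sign along it. Let $T$ be the set of $r\in[0,1)$ such that $q(f_r)>0$ and $f_r$ has no critical point on $\overline{\Sigma_+}$. Define $\tilde T$ in the same way using $\tilde f_r$. For $r\in T$, Lemma~\ref{Lem count} shows that $f_r$ is univalent and $\UU_r\ge0$.

The set $T$ is open in $[0,1)$. To see that it is closed, let $r<1$ be a limit of points of $T$. Then $\UU_r\ge0$, and by Hurwitz's theorem $f_r$ has no critical point in $\Sigma_+$. In particular $q(f_r)\ne0$, so $q(f_r)>0$. Lemma~\ref{Lem count}, now used with the hypothesis $\UU_r\ge0$, excludes critical points on $\partial\Sigma_+$. Hence $r\in T$. So $T$ is empty or equal to $[0,1)$, and the same holds for $\tilde T$.

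Suppose that $\Xi>0$. By Lemma~\ref{Lem sign} and \eqref{dual}, $q(f_r)$ and $q(\tilde f_r)$ are positive for all $r<1$. By Lemma~\ref{Lem boundary}, $\Pi_r$ is regular for $r$ close to $1$. By \eqref{regular}, one of $T$ and $\tilde T$ is non-empty, and so it contains $0$. If $0\in\tilde T$, then $\tilde f$ is univalent, and Lemma~\ref{Lem verification} gives $t(\tilde f)>0$. This contradicts \eqref{dual}. Thus $0\in T$, as required.

Conversely, suppose that $f$ is univalent, $q(f)>0$ and $\UU\ge0$. Then $0\in T$ by Lemma~\ref{Lem count}, so $T=[0,1)$. Hence $q$ and $t$ are positive for $r<1$, and non-negative for $r=1$. At $r=1$, exactly one of $x,y$ vanishes. The first identity in \eqref{sign identities} if $y=0$, or the second if $x=0$, shows that $\Xi>0$ there. Therefore $\Xi>0$ at $r=0$.
\end{proof}

\section{Electrostatic energies}\label{Sec energy}

We return to the normalisation \eqref{def tq}, and take $K=S$ in \eqref{def HH} and \eqref{HH expansions}.

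\begin{lem}\label{Lem energy}
In every phase,
\[
2t^2I_Q(\mu_Q)=\tfrac32t^2+3qt+(t+q)\HH_\infty-q\HH_p-2q\re\big[p\,\CC_S(p)\big].
\]
\end{lem}

\begin{proof}
Integrating $U_S=0$ over $S$ gives $2t^2I_Q(\mu_Q)=t\ell+\int_SV\ud A$. Next, integrate $z(\bar z-\mathsf S_S(z))=0$ over $S$. By symmetrisation, $\int_Sz\,\CC_S\ud A=t^2/2$, and so
\[
\int_SV_0\ud A=\tfrac12t^2+qt-q\re\big[p\,\CC_S(p)\big].
\]
Finally, \eqref{def HH} gives
\[
\ell=t+q+\HH_\infty,\qquad -2\int_S\log|w-p|\ud A(w)=\ell-q-\re\big[p\,\CC_S(p)\big]-\HH_p .
\]
Substituting these three identities into the first one proves the lemma.
\end{proof}

\begin{prop}\label{Prop energy}
If $S=E\setminus D$, the energy is as in Theorem~\ref{Thm droplet} \textup{(i)}. If $\hat\C\setminus S=f(\Sigma_+)$ for a univalent adapted map \eqref{f rational} or \eqref{f elliptic}, it is given by \eqref{energy}.
\end{prop}

\begin{proof}
Let $S=E\setminus D$. The capacity of $E$ is $\sqrt{1+c}$, so $\HH_\infty=-(t+q)\log(1+c)$. In $D$ we have
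\[
\mathsf S_S(z)=\bar p+\frac q{z-p},\qquad \HH(z)=q\log\frac{|z-p|^2}q-\re\Big(\frac{qp}{z-p}-\bar p(z-p)\Big).
\]
Hence $\CC_S(p)=\bar p-\tau p$ and $\HH_p=-q\log q$. Lemma~\ref{Lem energy} gives the first claim.

In the other case $\CC_S(p)=\mathsf m$. Let $G(z,w)=-\log|z-w|+h(z,w)$ be the Green function of $\hat\C\setminus S$, and let $\mathsf D=w\partial_w+\bar w\bar\partial_w$. Comparing singularities with \eqref{HH expansions}, we get
\[
\HH(z)=2(t+q)G(z,\infty)-q(2+\mathsf D)G(z,w)\big|_{w=p}.
\]
Since $h$ is symmetric, evaluation at $w=p$ gives
\begin{align*}
\HH_\infty&=-2(t+q)\log\operatorname{cap}S-q(2+\mathsf D)G(w,\infty),\\
\HH_p&=2(t+q)G(w,\infty)-q\big(2+\tfrac12\mathsf D\big)\big[h(w,w)\big].
\end{align*}
By Lemma~\ref{Lem energy},
\begin{multline*}
I_Q(\mu_Q)=\frac34+\frac{3c}2-(1+c)^2\log\operatorname{cap}S-\frac{c\re(p\,\mathsf m)}{1-\tau^2}\\
+\big(1+\tfrac14\mathsf D\big)\big[c^2h(w,w)-2c(1+c)G(w,\infty)\big]_{w=p}.
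\end{multline*}
For $g=0$, the Green function of $\Sigma_+$ is $\log|(1-u\bar v)/(u-v)|$. For $g=1$, it is $\log|\vartheta(u-\bar v)/\vartheta(u-v)|$. The latter is obtained by summing the Green function $\log|\sinh(u-\bar v)/\sinh(u-v)|$ of the strip over the translates of $v$. By conformal invariance, $\operatorname{cap}S=R$, and the last bracket equals $F(u)$ at $w=f(u)$. This is \eqref{energy}.
\end{proof}

\section{Proofs of the main results}\label{Sec proofs}

\subsection{Proofs of Theorems~\ref{Thm phases} and~\ref{Thm droplet}}
In Regime I, Proposition~\ref{Prop dichotomy} gives $S=E\setminus D$, which is doubly connected.

In Regime II, the map \eqref{f rational} is adapted. By Propositions~\ref{Prop univalence} and~\ref{Prop II}, it is univalent and $\UU\ge0$. Lemma~\ref{Lem verification} gives $\hat\C\setminus S=f(\Sigma_+)$, so $S$ is simply connected.

In Regime III, the map \eqref{f elliptic} is adapted by Lemma~\ref{Lem periods}. Proposition~\ref{Prop III} and Lemma~\ref{Lem verification} give $\hat\C\setminus S=f(\Sigma_+)$. By Lemma~\ref{Lem count}, $S$ consists of two disjoint closed Jordan domains with non-singular analytic boundaries. In particular, the three regimes are disjoint.

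Suppose now that $(p,c,\tau)$ is not in Regime I. Proposition~\ref{Prop dichotomy} provides a univalent adapted map with $\UU\ge0$, and $g\le1$ by Lemma~\ref{Lem count}. If $g=0$, Propositions~\ref{Prop univalence} and~\ref{Prop II} place the parameters in Regime II. If $g=1$, Lemma~\ref{Lem periods} and Proposition~\ref{Prop III} place them in Regime III. The energies are given by Proposition~\ref{Prop energy}. \qed

\subsection{Proof of Theorem~\ref{Thm order}}
Fix $p,q,\tau$. Write $U_t=U_{S_t}$, and let $\sigma_t=\overline{\mathsf S_{S_t}}$ be the Schwarz reflection. Let $t_3$ be the least $t$ with $D\subset E$. By Proposition~\ref{Prop dichotomy} and Lemma~\ref{Lem count}, $S_t$ is doubly connected for $t\ge t_3$. For $t<t_3$, it is simply connected or has two components.

The function $V-U_t$ is the largest subharmonic minorant of $V$ that is at most $2t\log|z|+O(1)$ at infinity \cite[Theorem I.4.1]{ST97}. It is therefore non-decreasing and concave in $t$. By Dini's theorem, it is continuous in $t$, locally uniformly in $z$.

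The zeros of $U_t$ outside $S_t$ are critical points, so there are finitely many of them by Lemma~\ref{Lem count}, and there are none for $t\ge t_3$. It follows that $S_t$ increases with $t$. As its area is $\pi t$, the transform $\CC_{S_t}$ is continuous in $t$, uniformly in $z$.

\begin{lem}\label{Lem interior}
A compact subset of the interior of $S_t$ lies in $S_r$ for all $r$ close to $t$.
\end{lem}

\begin{proof}
This is the non-degeneracy argument for the obstacle problem \cite{Ca98}. Suppose that the closed disc of radius $\rho$ about $z_0$ lies in $S_t$, and that $z_0\notin S_r$. In this disc, $U_r-|z-z_0|^2$ is harmonic off $S_r$, negative on $S_r$, and non-negative at $z_0$. By the maximum principle, $U_r\ge\rho^2$ somewhere on the boundary circle. This is impossible for $r$ close to $t$, since $U_r\to0$ uniformly on $S_t$.
\end{proof}

The key step is that no two boundary arcs can have touched before a time at which the droplet is disconnected.

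\begin{lem}\label{Lem no touching}
If $S_{t_0}$ is disconnected, then for every $t\le t_0$ the components of $S_t$ are closed Jordan domains.
\end{lem}

\begin{proof}
For $t\le t_0$ consider
\[
\VV_t(z,w)=U_t(z)+U_t(w)-|z-w|^2 .
\]
Its critical points are the pairs with $\sigma_t(z)=w$ and $\sigma_t(w)=z$. Since $\sigma_t(z)=\tau\bar z+q/(\bar z-\bar p)+O(1)$ and $0<\tau<1$, they stay in a fixed compact subset of $(\C\setminus\{p\})^2$.

If $U_t(z)=0$ at a critical point, then $w=z$ and the critical value is zero. So a critical point with positive value has $U_t(z),U_t(w)>0$. In that case the branches of $\Gamma$ at $f^{-1}(z)$ and at $f^{-1}(w)^*$ both pass through $(z,\bar w)$. Their intersection number is the order of $z$ as a zero of the holomorphic function $\sigma_t\circ\sigma_t-\mathrm{id}$. We call it the multiplicity of the critical point.

Let $\NN_t$ be the total multiplicity of the critical points with value at least $\epsilon$. By Lemma~\ref{Lem count}, $U_{t_0}$ has two critical points with positive values, and each gives a critical point $(z,z)$ of $\VV_{t_0}$. So we can fix $\epsilon>0$ with $\NN_{t_0}\ge2$. By compactness and Hurwitz's theorem, $\NN_t$ is upper semicontinuous in $t$.

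We claim that $\NN_r\ge\NN_t$ for $r<t$ close to $t$. Let $\omega$ be a critical point counted by $\NN_t$. By Hurwitz's theorem, it splits into nearby critical points $\omega'$ of $\VV_r$ with the same total multiplicity. The function $\varphi=\VV_r-\VV_t$ is non-negative and harmonic in a fixed ball about $\omega$. So Harnack's inequality gives
\[
|\nabla\VV_t(\omega')|=|\nabla\varphi(\omega')|\le C_1\varphi(\omega').
\]
The \L ojasiewicz gradient inequality for the real-analytic function $\VV_t$ states that $|\VV_t(\omega')-\VV_t(\omega)|\le C_2|\nabla\VV_t(\omega')|^{1+\theta}$ near $\omega$, for some $\theta>0$. Hence, for $r$ close to $t$,
\[
\VV_r(\omega')\ge\VV_t(\omega)+\varphi(\omega')-C_3\varphi(\omega')^{1+\theta}\ge\VV_t(\omega)\ge\epsilon .
\]
This proves the claim. Together with upper semicontinuity, it gives $\NN_t\ge2$ for all $t\le t_0$.

Suppose that $f(u)=f(v)$ for distinct $u,v\in\partial\Sigma_+$. The two branches of $\Gamma$ cannot be smooth and transversal. If they were, the images of half-neighbourhoods of $u$ and $v$ would overlap, contradicting univalence. So this point has $\delta_P\ge2$, and $\sum_P\delta_P\ge2+\NN_t\ge4$. This contradicts \eqref{genus}. Thus $f$ is injective on $\partial\Sigma_+$.
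\end{proof}

We can now prove the theorem. If $S_t$ is never disconnected, take $t_1=t_2=0$. Otherwise let $S_{t_0}$ be disconnected, and choose interior points $z_1,z_2$ of its two components. Let $t_2\le t_3$ be the infimum of the $t$ for which they lie in one component of $S_t$.

A decreasing intersection of continua is connected, and $\bigcap_{t>t_2}S_t\subset\{U_{t_2}=0\}$. The latter set differs from $S_{t_2}$ by finitely many points. So $z_1,z_2$ lie in one component of $S_{t_2}$, and $t_2>t_0$. Thus $S_t$ is disconnected for $t_0\le t<t_2$. By Lemma~\ref{Lem interior}, it is also disconnected for $t$ slightly smaller than $t_0$.

By the same lemma, $z_1$ and $z_2$ cannot be joined in the interior of $S_{t_2}$. Their component is therefore not a closed Jordan domain. Lemma~\ref{Lem no touching} now shows that $S_t$ is connected for all $t\ge t_2$. As $t_0$ was arbitrary, the times at which $S_t$ is disconnected form an open interval $(t_1,t_2)$. Moreover, the two components remain separate throughout this interval.

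Let $\im p\ne0$. A circle inside an ellipse that touches it twice is centred on the major axis. So at time $t_3$ there is a single point of contact, and the interior of $E\setminus D$ is connected. Hence $t_2<t_3$.

Finally, suppose that $t_1=0$. Then each component of $S_{t_0}$ contains a point $z_0$ of $\bigcap_{t>0}S_t$. Letting $t\to0$ in $U_t(z)\ge U_t(z_0)$ shows that $z_0$ minimises $V$. So $V$ has two minimisers.

This is impossible if $\re p\ne0$. For $0<\lambda<1-\tau$, let $z_\lambda$ be the minimiser of the strictly convex function $V_0-\lambda|z-p|^2$. Since $\re(z_\lambda-p)=-(1-\tau)\re p/(1-\tau-\lambda)$, we can choose $\lambda$ with $\lambda|z_\lambda-p|^2=q$. Then both brackets in
\[
V=\big[V_0-\lambda|z-p|^2\big]+\big[\lambda|z-p|^2-q\log|z-p|^2\big]
\]
are minimal at $z_\lambda$, and the first is minimal only there. \qed

\begin{rem}\label{Rem open}
Regime III is open in $p$. Indeed, the identity $\mathsf S_S=\bar z$ keeps $S$ bounded and away from $p$, locally uniformly in $p$. The variational conditions pass to weak limits, so by uniqueness $U_S$ is continuous in $p$. Positivity of $U_S$ on a curve separating the two components is therefore stable. By the proof of Lemma~\ref{Lem interior}, the droplet continues to meet both sides of this curve. In view of Remark~\ref{Rem imaginary}, the sequence II, III, II, I occurs for all small $p$ off the axes when $\tau(1+2c)>1$.
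\end{rem}

\subsection{Proof of Corollary~\ref{Cor moments}}
The expectation equals $Z_N(Q)/Z_N(W^{\rm e})$. For both potentials, $\log Z_N(W)=-I_W(\mu_W)N^2+o(N^2)$, and the energy for $W^{\rm e}$ is $3/4$, see \cite{HM13} and \cite[Section 5.2]{BY25}. The result follows from Theorem~\ref{Thm droplet}. \qed

\end{document}
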